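\documentclass[prd,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\di}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\wT}{\widehat T}
\newcommand{\wTh}{\widehat\Theta}
\newcommand{\wH}{\widehat H}
\newcommand{\wK}{\widehat K}
\newcommand{\wX}{\widehat X}
\newcommand{\wJ}{\widehat J}
\newcommand{\wB}{\widehat B}
\newcommand{\wN}{\widehat N}
\newcommand{\we}{\widehat\varepsilon}
\newcommand{\wE}{\widehat{\cal E}}
\newcommand{\wrho}{\widehat\rho}
\newcommand{\wrhol}{\widehat\rho_{\rm LE}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Zubarev's density operator in four-dimensional conformal field theory:\\
failure on a sharp hypersurface and an exact construction}
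\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zubarev's method defines local equilibrium by maximizing the entropy at given energy and
momentum densities on a spacelike hypersurface. We prove that in a unitary four-dimensional
conformal field theory this prescription returns the {\em global} equilibrium entropy, whatever
the densities. We then show that the method becomes exact when the stress-energy tensor is
replaced by its spacelike Fourier part, which is conserved and has the same charges. The averaged
null energy condition bounds this part by the Hamiltonian. As a result, the stationary
non-equilibrium density operator exists for all four-temperature fields in a neighbourhood of
equilibrium whose relative size is independent of the temperature and of the coupling. We prove
the entropy production equation for this operator and recover the Kubo formula of shear viscosity.
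\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A reader of the derivation of the Kubo formulae by Hosoya {\it et al.}~\cite{hosoya} soon meets
a rather bold exponential. Its argument is the stress-energy tensor, contracted with a
four-temperature field and integrated over a spacelike hypersurface. This is the local equilibrium
density operator of Zubarev and van Weert \cite{zubarel,weert}. Becattini, Buzzegoli and Grossi
\cite{bbg} argued that nothing else is needed: the operator on the initial hypersurface is the true,
stationary state, and both the entropy production equation and the Kubo formulae follow from it
without Zubarev's damping factor. The same operator underlies derivations of first and second order
hydrodynamics \cite{hayata,hsr} and of the entropy current \cite{becrind}, as well as a holographic
coarse-grained entropy \cite{takeda}.

These derivations take for granted that the operator exists. In two-dimensional conformal field
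theory it does \cite{glm}. In four dimensions there are warnings. The spatially averaged energy
density of a free scalar field is unbounded below \cite{helfer,fhr}, and the exact boost-invariant
solution raises delicate problems of vacuum subtraction \cite{rindori}. Time averaging is known to
help for free fields in homogeneous cosmologies \cite{olbermann,kusku}. To our knowledge, no density
operator of this type has been constructed for a general inhomogeneous flow of an interacting
four-dimensional theory.

In this work we study the question for an arbitrary unitary conformal field theory (CFT).
In Section~\ref{lte} we prove that the usual prescription fails completely: the constrained maximum
entropy equals the global equilibrium entropy, so no entropy is ever produced. In Section~\ref{densop}
we identify the frequencies responsible, remove them, and construct the non-equilibrium density
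operator non-perturbatively. In Sections~\ref{entropy} and~\ref{kubo} we derive for this operator the
entropy production equation, as an exact statement, and the Kubo formula of shear viscosity.

\subsection*{Notation}

Units are natural and the signature is $(+,-,-,-)$. Operators carry a wide hat, and inequalities
between them are meant for quadratic forms. Spacetime is the cylinder $\mathbb R\times S^3$ of unit
radius and $\Sigma(\tau)$ is the hypersurface $t=\tau$. Latin indices refer to the metric $h_{ij}$ of
the sphere. We write $\we=\wT^{00}$ and $\widehat p^{\,i}=\wT^{0i}$.

A tensor field on $S^3$ has {\em order} $\ell$ if it belongs to representations $(j_L,j_R)$ of $SO(4)$
with $j_L+j_R=\ell$. The corresponding projector is $P_\ell$, and $\kappa=\ell(\ell+2)$. Scalars are
expanded in real harmonics $Y$, with $\nabla^2Y=-\kappa Y$. Vectors are expanded in gradients $\nabla Y$
and in real transverse harmonics $V$, with $\nabla^2V=(1-\kappa)V$; the components of $V$ in
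$\mathbb R^4$ are harmonic polynomials of degree $\ell$. The modes of the densities are
\be\label{modes}
 \we_Y=\int\di\Sigma\;Y\,\we,\qquad
 \frac{\di\we_Y}{\di t}=\int\di\Sigma\;\nabla Y\cdot\widehat p,\qquad
 \wJ_V=\int\di\Sigma\;V\cdot\widehat p ,
\ee
where the second equality is energy conservation.

\section{Local thermodynamic equilibrium}
\label{lte}

We consider a neutral fluid described by a unitary CFT. The cylinder is the conformal completion of
Minkowski spacetime: $\Sigma(0)$ is the hyperplane $x^0=0$ with a point at infinity added, and the
Gibbs state of the cylinder Hamiltonian $\wH$ describes a fireball of finite energy. Our assumptions
are the following.

\begin{itemize}
\item[(A1)] $\wH\ge0$, the vacuum $|0\rangle$ is unique, $\wH|0\rangle=0$, and
$Z_0(b)=\tr\,\e^{-b\wH}<\infty$ for all $b>0$. The tensor $\wT^{\mu\nu}$, with its vacuum value
subtracted, is a symmetric, conserved, traceless primary field, defined as a form on finite linear
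combinations of energy eigenvectors. It generates the conformal group and its two-point coefficient
$C_T$ is positive.

\item[(A2)] The averaged null energy condition holds on these vectors. Let $\hat v$ be a unit vector
tangent to $S^3$ at $x$, let $\Phi_\lambda$ be the geodesic flow of the pairs $(x,\hat v)$, and let
$\wT_{kk}=\we-2\hat v\cdot\widehat p+\hat v_i\hat v_j\wT^{ij}$. On the cylinder the condition reads
\be\label{anec}
 \wE(t,x,\hat v)\equiv\int_{-\pi/2}^{\pi/2}\di\lambda\;\cos^4\!\lambda\;
 \wT_{kk}\big(t+\lambda,\Phi_\lambda(x,\hat v)\big)\ \ge\ 0 .
\ee

\item[(A3)] $(1+\wH)^{-s}\,\wT^{\mu\nu}(x)\,(1+\wH)^{-s}$ is bounded for some $s$.
\end{itemize}

The flat-space form of (A2) was derived for general field theories in refs.~\cite{flpw,hkt}, and the
form (\ref{anec}) for any CFT in ref.~\cite{rosso} (see also \cite{iim}). Assumption (A3) gives a meaning
to the densities at a sharp time and is needed only in this section. No assumption is made on the
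strength of the interaction.

We call a density operator {\em regular} if $\tr(\wrho\,\wH^k)<\infty$ for all $k$. By (A3), regular
states have smooth densities. The fifteen modes (\ref{modes}) with $\ell\le1$ are the conformal charges
$Q$. The global equilibrium entropy $S_{\rm eq}(Q)$ is the supremum of $S(\wrho)=-\tr(\wrho\log\wrho)$
over regular states with charges $Q$. It is concave, and it is finite by (A1).

The usual prescription \cite{zubarel,weert,bbg} maximizes $S$ over the states which have the actual
values of $\varepsilon(x)$ and $p^i(x)$ on $\Sigma(\tau)$. Lagrange multipliers suggest the solution
\be\label{ledo}
 \frac1Z\exp\left[-\int_{\Sigma(\tau)}\di\Sigma_\mu\;\wT^{\mu\nu}\beta_\nu\right].
\ee
To test it, we need the action of the modes on the vacuum. For orthonormal harmonics with $\ell\ge2$,
Appendix~A gives, level by level,
\begin{align}
 \we_Y|0\rangle&=\sum_{r\ge0}\sqrt{W_\ell}\;|Y,r\rangle, &
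 W_\ell&=\frac{\pi^2C_T}{240}\,\kappa(\kappa-3), & E_r&=\ell+2+2r,\label{vacs}\\
 \wJ_V|0\rangle&=\sum_{r\ge0}\sqrt{W'_{\ell r}}\;|V,r\rangle, &
 W'_{\ell r}&=\frac{\pi^2C_T}{80}\,(\kappa-3)(r+1)(r+\ell+2), & E'_r&=\ell+3+2r.\label{vacv}
\end{align}
The vectors $|Y,r\rangle$ and $|V,r\rangle$ are orthonormal and have energies $E_r$ and $E'_r$. We call
$\pm E_r$ and $\pm E'_r$ the {\em vacuum frequencies} of the respective modes. The static susceptibilities
$\sum_rW_\ell/E_r$ and $\sum_rW'_{\ell r}/E'_r$ both diverge. Therefore the densities can be deformed at
an arbitrarily small cost in energy.

\begin{lemma}\label{real}
Let $\delta\varepsilon$ and $\delta p^i$ be any smooth fields on $\Sigma(\tau)$ without components of
order $\ell\le1$. There is a regular state of unit energy whose densities are exactly
$\varepsilon=1/2\pi^2+\delta\varepsilon$ and $p^i=\delta p^i$.
\end{lemma}

\pf Take $\tau=0$. Let $a_Y$, $a'_Y$ and $a_V$ be the required values of the three modes (\ref{modes});
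they decrease faster than any power of $\ell$. For an integer $N\ge1$ set $R=N(\ell+2)$ and
$\Lambda_\ell=\sum_{r\le R}1/E_r\ge\frac12\log(1+2N)$. Define
$$
 |\chi_Y\rangle=\frac1{2\sqrt{W_\ell}}\left(\frac{a_Y}{\Lambda_\ell}\sum_{r\le R}\frac{|Y,r\rangle}{E_r}
 +\frac{ia'_Y}{E_R}|Y,R\rangle\right),\qquad
 |\chi_V\rangle=\frac{a_V}{2\sqrt{W'_{\ell R}}}|V,R\rangle ,
$$
and $|\chi\rangle=\sum_\alpha|\chi_\alpha\rangle$, where $\alpha$ runs over all $Y$ and $V$ with
$\ell\ge2$. By (\ref{vacs}) and (\ref{vacv}), the operator $|\chi\rangle\langle0|+|0\rangle\langle\chi|$
gives the modes exactly the values $a_Y$, $a'_Y$, $a_V$, and it carries no charge. The energies are
$$
 \langle\chi_Y|\wH|\chi_Y\rangle=\frac1{4W_\ell}\left(\frac{a_Y^2}{\Lambda_\ell}+\frac{a_Y'^2}{E_R}\right),
 \qquad \langle\chi_V|\wH|\chi_V\rangle=\frac{a_V^2E'_R}{4W'_{\ell R}} ,
$$
and each is at most a constant times the squared coefficients divided by $\log(1+2N)$.

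We complete this operator to a positive one by adding rotation invariant terms only. Let $\wB_\alpha$ be
the sum of $|\chi_\alpha\rangle\langle\chi_\alpha|$ and of its copies in which the harmonic $\alpha$ is
replaced by the other members of its multiplet, the numerical coefficients being kept. There are at most
$(\ell+1)^2$ terms, and $\wB_\alpha$ is $SO(4)$ invariant. With $c_0=\sum_\alpha\ell_\alpha^{-4}<\infty$,
the Cauchy--Schwarz inequality gives
$$
 |\chi\rangle\langle\chi|\le\wB\equiv c_0\sum_\alpha\ell_\alpha^4\,\wB_\alpha .
$$
All the moments $\tr(\wB\wH^k)$ are finite, and $\tr\wB\le\tr(\wB\wH)\to0$ as $N\to\infty$. Let $\wrho_4$
be the normalized projector onto the vectors $|Y,0\rangle$ with $\ell=2$, which have energy 4. Set
$y=(1-2\,\tr\,\wB\wH)/4$ and
$$
 \wrho_1=(1-2\,\tr\wB-y)|0\rangle\langle0|+|\chi\rangle\langle0|+|0\rangle\langle\chi|+2\wB+y\,\wrho_4 .
$$
This operator has unit trace and unit energy. For large $N$ we have $y\ge0$ and the first coefficient
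exceeds $1/2$, so $\wrho_1\ge\frac12(|0\rangle+2|\chi\rangle)(\langle0|+2\langle\chi|)\ge0$. The invariant
terms contribute a constant to $\varepsilon$ and nothing to $p^i$. \eop

\begin{theorem}\label{collapse}
Let $\wrho$ be a regular state whose charges $Q$ lie in the interior of the set of charges of regular
states. For every $\tau$,
\be\label{coll}
 \sup\big\{S(\wrho\,')\,:\ \wrho\,'\ \text{regular, with the same $\varepsilon$ and $p^i$ as $\wrho$ on }
 \Sigma(\tau)\big\}=S_{\rm eq}(Q).
\ee
Moreover, if the smooth field $\beta$ is not the restriction to $\Sigma(\tau)$ of a conformal Killing
vector, the mean value of $\int\di\Sigma_\mu\wT^{\mu\nu}\beta_\nu$ is unbounded below on regular states
of unit energy.
\end{theorem}

\pf The densities fix the charges, so the left hand side is at most $S_{\rm eq}(Q)$. Let $Q_1$ be the
common charges of the states of Lemma~\ref{real}. For small $z>0$, the point $Q_z=(Q-zQ_1)/(1-z)$ is the
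charge vector of a regular state $\wrho_z$, which we choose with $S(\wrho_z)\ge S_{\rm eq}(Q_z)-z$. The
densities of $[\wrho-(1-z)\wrho_z]/z$ are smooth and have charges $Q_1$. By Lemma~\ref{real} they are the
densities of a regular state $\wrho_1$. Hence $(1-z)\wrho_z+z\wrho_1$ has exactly the densities of $\wrho$,
and by concavity its entropy is at least $(1-z)[S_{\rm eq}(Q_z)-z]$. A finite concave function is
continuous at interior points, so $z\to0$ gives (\ref{coll}).

The restrictions of conformal Killing vectors are the fields of order $\ell\le1$. If $\beta$ has any
other component, Lemma~\ref{real} lets us give the corresponding mode an arbitrary value. \eop

The condition on $Q$ holds whenever $\wrho$ has no zero eigenvalue. Indeed, finite traceless matrices in
its eigenbasis then move $Q$ in every direction, since no combination of the charges is a multiple of the
identity.

Thus the entropy defined by the usual constraints is independent of time and of the flow. The maximum
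can be attained only by a global equilibrium state, and the expression (\ref{ledo}), as it stands, is not
a density operator for any other $\beta$. The second part of the theorem is the analogue, for any CFT, of
the free field results of refs.~\cite{helfer,fhr}. The effect comes from the vacuum at very high frequency,
so it goes unnoticed when vacuum terms are dropped from a gradient expansion.

\section{Non-equilibrium density operator reconstructed}
\label{densop}

The proof above suggests removing the vacuum frequencies. For a mode $\wX$ and a function $f(\omega)$,
define the filtered mode by its matrix elements between energy eigenstates:
$$
 \langle m|\wX[f]|n\rangle=f(E_m-E_n)\,\langle m|\wX|n\rangle .
$$
This is a time average of $\wX$. To exponentiate it we need a bound by the {\em first} power of $\wH$,
which we obtain from (\ref{anec}).

Let a bar denote the average over $\hat v$. The geodesic flow preserves the measure, and tracelessness
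gives $\overline{\wT_{kk}}=\frac43\we$. Since $\int\cos^4\lambda\,\di\lambda=3\pi/8$, it follows that
$\int\di\Sigma\,\overline{\wE}=\frac\pi2\wH$; this is the cylinder version of the energy flux sum rule of
ref.~\cite{hm}. Because $\wE\ge0$, every bounded complex function $w(x,\hat v)$ satisfies
\be\label{basic}
 \left|\left\langle\int\di\Sigma\;\overline{w\,\wE}\,(t)\right\rangle\right|
 \le\frac\pi2\,\|w\|_\infty\langle\wH\rangle .
\ee
It is known in integral geometry that integrals along light rays determine spacelike Fourier components
\cite{losu}, and (\ref{anec}) has been used to constrain hydrodynamic fluctuations \cite{dhhl}. Here we need
an exact inversion with bounds.

Take $w=Y(x)$ for $\wX=\we_Y$, and $w=V(x)\cdot\hat v$ for $\wX=\wJ_V$. The flow is $2\pi$-periodic, so
$w\circ\Phi_\lambda=\sum_j\e^{ij\lambda}w_j$ with $\|w_j\|_\infty\le\|w\|_\infty$. We show in Appendix~B that
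\be\label{mult}
 \int\di\Sigma\;\overline{w_j\,\wE}\,(t)=\wX[F_j](t),\qquad F_j(\omega)=g(\omega-j)\,q_j(\omega),\qquad
 g(\nu)=\frac{3\pi/2}{\Gamma(3+\frac\nu2)\Gamma(3-\frac\nu2)} .
\ee
For $\ell\ge2$, with $j$ increasing in steps of two,
\begin{align}
 \we_Y:&\quad q_j=\frac1{\ell+1}\left[\frac43-\frac{2j\omega}\kappa
 +\frac{(\kappa-3j^2)(\kappa-3\omega^2)}{6\kappa(\kappa-3)}\right], && j=-\ell,\dots,\ell,\label{qs}\\
 \wJ_V:&\quad q_j=-\frac{(\ell+1)^2-j^2}{\kappa(\ell+1)}\left[1-\frac{j\omega}{\kappa-3}\right],
 && j=1-\ell,\dots,\ell-1.\label{qv}
\end{align}
For $\ell=1$ the terms with denominator $\kappa-3$ are absent. The zeros of $g$ are simple and lie at
$\nu=\pm6,\pm8,\dots$

Fix once and for all a smooth, real, even function $\varphi$, supported in $(-1,1)$ and equal to 1 on
$[-\frac34,\frac34]$.

\begin{lemma}\label{bound}
(a) Let $\ell\ge2$ and let $f$ be smooth, with compact support and $f(-\omega)=f(\omega)^*$. Then
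$\pm\wX[f]\le c\,\wH$ for some $c$ if and only if $f$ vanishes at the vacuum frequencies of $\wX$.

(b) For $f=(i\omega)^k\varphi(\omega/(\ell+1))$ and any $\ell\ge0$, the bound holds with
$c=c_k(\ell+1)^{k+2}\|w\|_\infty$, where $c_k$ depends only on $k$ and $\varphi$.
\end{lemma}

\pf If the bound holds, the positive forms $c\wH\pm\wX[f]$ have zero vacuum mean. Hence
$\wX[f]|0\rangle=0$, and (\ref{vacs}), (\ref{vacv}) give the stated zeros.

Conversely, suppose that $f=\sum_jf_jF_j$, with $f_j(\omega)=\int\di t\,\check f_j(t)\e^{i\omega t}$ smooth and
compactly supported. Integrating (\ref{mult}) against $\check f_j$ and using (\ref{basic}), we get
\be\label{l1}
 \pm\wX[f]\le\frac\pi2\,\|w\|_\infty\sum_j\|\check f_j\|_{L^1}\;\wH .
\ee
By a partition of unity, such $f_j$ exist if at each real $\omega$ either some $F_j$ is non-zero, or $\omega$
is a vacuum frequency and some $F_j$ has a simple zero there. We check this case by case.

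If $\omega$ is not an integer of the same parity as the $j$, no $g(\omega-j)$ vanishes. Also $\sum_jq_j$ equals
$4/3$ in (\ref{qs}) and $-2/3$ in (\ref{qv}), so some $F_j$ is non-zero.

If $\omega$ equals one of the $j$, then $F_j(j)\neq0$. In (\ref{qv}) this follows from $j^2<\kappa-3$. In (\ref{qs}),
putting $d=\kappa-j^2\ge4$, the bracket is $[9d(d-4)+12\kappa]/[6\kappa(\kappa-3)]>0$.

For the remaining integers take $\omega>0$, by symmetry. In the scalar case
$$
 q_\ell(\omega)=\frac{(\omega-\ell-2)(\omega-\ell-4)}{(\ell+1)(\ell+2)(\ell+3)} ,
$$
so $F_\ell$ has simple zeros at $\ell+2,\ell+4,\dots$ In the vector case $q_{\ell-1}\propto\omega-\ell-3$, so
$F_{\ell-1}$ is non-zero at $\ell+1$ and has simple zeros at $\ell+3,\ell+5,\dots$ These are exactly the vacuum
frequencies, which proves (a).

For (b), the case $\ell=0$ is trivial. For $\ell=1$ the modes contain only the frequencies $\pm1$ (scalar) or $0$
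(vector), where $F_j(j)\ne0$. Any finite number of other orders is covered by (a), with constants that involve
only the explicit functions $F_j$. For large $\ell$, choose a smooth $\zeta$ supported in $(-2,2)$ whose
translates by even integers sum to one, and set $f_j=f\,\zeta(\omega-j)/F_j$. Only indices with
$|j|\le\theta\ell$ occur, for some $\theta<1$ fixed by $\varphi$. For $|\omega-j|\le2$, the brackets in (\ref{qs})
and (\ref{qv}) are $\frac32(1-j^2/\ell^2)^2+O(1/\ell)$ and $1-j^2/\ell^2+O(1/\ell)$. Therefore $\ell F_j$ is bounded
away from zero there and has bounded derivatives. So $f_j$ and its first two derivatives are $O(\ell^{k+1})$
on an interval of length 4, whence $\|\check f_j\|_{L^1}=O(\ell^{k+1})$. There are $O(\ell)$ terms in
(\ref{l1}). \eop

We can now define the {\em spacelike part} of the stress-energy tensor:
\be\label{theta}
 \langle m|\wTh^{\mu\nu}|n\rangle=\sum_\ell\varphi\!\left(\frac{E_m-E_n}{\ell+1}\right)
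 P_\ell\,\langle m|\wT^{\mu\nu}|n\rangle .
\ee
At short distances, this operation deletes the timelike Fourier components and leaves those with
$|\omega|\le\frac34|{\bf k}|$ untouched. Since $P_\ell$ commutes with covariant derivatives, $\wTh^{\mu\nu}$ is
symmetric, traceless and conserved. It has the same fifteen charges as $\wT^{\mu\nu}$. The filter equals one
at the sound frequencies $\pm\sqrt{\kappa/3}$ and around zero frequency, where the shear modes lie.

Write a smooth four-temperature on $\Sigma(\tau)$ as $\beta=b\,\partial_t+\delta\beta$, with
$\delta\beta^0=\sum_\ell Y_\ell$ and $\delta\beta^i=\sum_\ell(\nabla^iY'_\ell+V^i_\ell)$. The norm
$$
 \|\delta\beta\|=\sum_\ell(\ell+1)^3\big(\|Y_\ell\|_\infty+\|Y'_\ell\|_\infty+\|V_\ell\|_\infty\big)
$$
is finite. Define
\be\label{newledo}
 \wK=\int_{\Sigma(\tau)}\di\Sigma_\mu\;\wTh^{\mu\nu}\beta_\nu,\qquad \wrhol=\frac1{Z_{\rm LE}}\,\e^{-\wK}.
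\ee

\begin{theorem}\label{exist}
There is a constant $C$, depending only on $\varphi$, such that in every CFT satisfying (A1) and (A2)
\be\label{sandwich}
 (b-C\|\delta\beta\|)\,\wH\le\wK\le(b+C\|\delta\beta\|)\,\wH .
\ee
If $C\|\delta\beta\|<b$, then:
\begin{itemize}
\item[(a)] $\wK$ defines a self-adjoint operator, $Z_0(b+C\|\delta\beta\|)\le Z_{\rm LE}\le
Z_0(b-C\|\delta\beta\|)$, and $\wrhol$ is a regular state.
\item[(b)] $\wrhol$ is the unique state of maximum entropy among the regular states which share its mean
values of $\wTh^{0\nu}$ on $\Sigma(\tau)$, and it determines $\beta$ uniquely.
\item[(c)] If $\beta$ is the restriction of a conformal Killing vector, $\wrhol$ is the usual global
equilibrium operator. Otherwise $S(\wrhol)<S_{\rm eq}(Q)$, where $Q$ are its charges.
\end{itemize}
\end{theorem}

\pf Summing Lemma~\ref{bound}(b) over $\ell$, with $k=0$ for $Y_\ell$ and $V_\ell$ and $k=1$ for $Y'_\ell$,
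gives (\ref{sandwich}).

(a) By (\ref{sandwich}), the form $\wK$ is closed on the form domain of $\wH$. The min-max principle compares
the eigenvalues of the two operators and gives the bounds on $Z_{\rm LE}$. For regularity, put $\wN=1+\wH$ and
$\widehat W=\wN^{-1/2}(\wK-b\wH)\wN^{-1/2}$, so that $\|\widehat W\|<b$ and
$$
 (\wK+b)^{-1}=\wN^{-1/2}\,(b+\widehat W)^{-1}\,\wN^{-1/2}.
$$
All repeated commutators of $\widehat W$ with $\wH$ are bounded, by Lemma~\ref{bound}(b) and the smoothness of
$\beta$. The same is then true of $(b+\widehat W)^{-1}$. This operator is therefore bounded on the domain of
every integer power of $\wN$ and, by interpolation, of every positive power. Hence $\wN^k(\wK+b)^{-k}$ is
bounded for all $k$, and $\tr(\wN^k\wrhol\wN^k)\le{\rm const}\cdot\tr[(\wK+b)^{2k}\e^{-\wK}]<\infty$.

(b) The Gibbs inequality $S(\wrho\,')\le\log Z_{\rm LE}+\tr(\wrho\,'\wK)$ is saturated only by $\wrhol$, and the
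constraints fix $\tr(\wrho\,'\wK)$. If two fields give the same state, their operators $\wK$ differ by a constant,
which vanishes because $\langle0|\wK|0\rangle=0$. We show in Appendix~C that the linear map $\beta\mapsto\wK$
is injective.

(c) The first claim holds because the filter does not alter the charges. Suppose that
$S(\wrhol)=S_{\rm eq}(Q)$. Let $\widehat\Delta$ be a finite Hermitian matrix in the eigenbasis of $\wK$, with zero
trace and zero charges. For small real $z$, $\wrhol+z\widehat\Delta$ is a regular state with charges $Q$. The
derivative of its entropy at $z=0$, which is $\tr(\widehat\Delta\wK)$, must then vanish. As this holds for every
such $\widehat\Delta$, $\wK$ is a linear combination of the identity and the charges. The vacuum mean value
excludes the identity, and injectivity shows that $\beta$ has order $\ell\le1$. \eop

The allowed size of $\delta\beta/b$ depends neither on $b$ nor on the theory. In particular, it stays finite in
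the hydrodynamic limit $b\to0$, where the size of the system is much larger than the thermal length. Note also
that Lemma~\ref{bound}(a) permits, for finitely many modes, filters of any bandwidth with zeros at the vacuum
frequencies. We use (\ref{theta}) because it controls all modes at once.

Following ref.~\cite{bbg}, we take as the true state the operator (\ref{newledo}) at the initial time $\tau_0$.
Let $\beta$ be extended smoothly to the region $\Omega$ between $\Sigma(\tau_0)$ and $\Sigma(\tau)$. Conservation
of $\wTh^{\mu\nu}$ gives the stationary non-equilibrium density operator
\be\label{nedo}
 \wrho=\frac1Z\exp\left[-\int_{\Sigma(\tau)}\di\Sigma_\mu\;\wTh^{\mu\nu}\beta_\nu
 +\int_\Omega\di\Omega\;\wTh^{\mu\nu}\nabla_\mu\beta_\nu\right].
\ee
This has the form proposed in ref.~\cite{bbg}, with $\wTh$ in place of $\wT$. Both terms in the exponent are now
bounded by multiples of $\wH$, and there is no boundary flux to neglect.

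\section{Entropy production}
\label{entropy}

Let $S(\tau)$ be the supremum of the entropy over the regular states with the actual values of $\Theta^{0\nu}$
on $\Sigma(\tau)$. The true state is one of them, and by Theorem~\ref{exist}(b) it is the maximizer at $\tau_0$.
Hence Jaynes' argument \cite{jaynes} applies to every initial field allowed by Theorem~\ref{exist}, and gives
$$
 S(\tau)\ge S(\tau_0)=S(\wrho)\qquad\text{for all }\tau .
$$
By Theorem~\ref{exist}(c), $S(\tau_0)$ lies strictly below $S_{\rm eq}$ unless the fluid starts in global equilibrium.

A differential law requires a four-temperature at later times, so the constraints must be solved. We do this at an
arbitrary finite resolution $L\ge1$. From now on $\beta$, the constraints and the definition of $S(\tau)$ are
restricted to orders $\ell\le L$. The formulae below are known at a formal level with $T^{\mu\nu}$ in place of
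$\Theta^{\mu\nu}$ \cite{zubarel,weert,hayata,bbg}. What is new is that the constraints are shown to have a solution
and that the formulae hold exactly.

\begin{theorem}\label{prod}
Let the initial field have order at most $L$ and satisfy $C\|\delta\beta\|<b$. On an open interval containing
$\tau_0$, the constraints have a unique solution $\beta(\tau)$ in this class, and it is smooth in $\tau$. The
interval is the whole real line if $\|\delta\beta\|$ is smaller than a constant depending on $b$, $L$, $\varphi$ and
the theory. On this interval,
\begin{align}
 S(\tau)-S(\tau_0)&=\tr\big[\wrho\,\big(\log\wrho-\log\wrhol(\tau)\big)\big]\ \ge\ 0,\label{rel}\\
 \frac{\di S}{\di\tau}&=\int_{\Sigma(\tau)}\di\Sigma\;
 \big(\Theta^{\mu\nu}-\Theta^{\mu\nu}_{\rm LE}\big)\nabla_\mu\beta_\nu ,\label{rate}
\end{align}
where $\Theta$ and $\Theta_{\rm LE}$ are the mean values in $\wrho$ and $\wrhol(\tau)$.
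\end{theorem}

\pf Write $\wK=\sum_A\lambda_A\wX_A(\tau)$, where the $\wX_A$ are the finitely many filtered modes and the $\lambda_A$
are the components of $\beta$. The function $\psi(\lambda)=\log Z_{\rm LE}$ does not depend on $\tau$, because time
evolution is unitary. By Appendix~D it is analytic, its gradient is $-\langle\wX_A\rangle_{\rm LE}$, and its Hessian is
the Kubo--Mori covariance matrix. This matrix is positive definite by Appendix~C. The constraints read
$$
 -\frac{\partial\psi}{\partial\lambda_A}=x_A(\tau)\equiv\tr\big(\wrho\,\wX_A(\tau)\big).
$$
The functions $x_A$ are smooth by Lemma~\ref{bound}(b). The inverse function theorem gives a smooth solution near
$\tau_0$, and strict convexity gives uniqueness.

The bound on $\wX_A(\tau)$ is independent of $\tau$. The Cauchy estimates of Appendix~D then show that $x_A(\tau)$
differs from its value in the stationary state $\e^{-b\wH}/Z_0$ by $O(\|\delta\beta\|)$, uniformly in $\tau$. For small
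$\|\delta\beta\|$ it therefore stays for all times in a neighbourhood where the gradient of $\psi$ can be inverted.

By the Gibbs inequality, $S(\tau)=\psi(\lambda)+\sum_A\lambda_Ax_A$. Subtracting $S(\wrho)$ gives (\ref{rel}).
Differentiating and using the constraints gives
$$
 \frac{\di S}{\di\tau}=\sum_A\lambda_A\,\tr\Big(\wrho\;\frac{\di\wX_A}{\di\tau}\Big).
$$
The same expression vanishes when $\wrho$ is replaced by $\wrhol(\tau)$. Indeed, the operators
$\sum_A\lambda_A\wX_A(\tau+s)$ all have the same partition function, so by the Gibbs inequality their mean in
$\wrhol(\tau)$ is smallest at $s=0$. Finally, conservation of $\wTh^{\mu\nu}$ gives
$$
 \int_{\Sigma(\tau)}\di\Sigma\;\wTh^{\mu\nu}\nabla_\mu\beta_\nu
 =\sum_A\Big(\lambda_A\frac{\di\wX_A}{\di\tau}+\frac{\di\lambda_A}{\di\tau}\wX_A\Big).
$$
The last term has the same mean value in $\wrho$ and in $\wrhol(\tau)$. Taking the difference of the two means yields
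(\ref{rate}). \eop

\section{Kubo formulae}
\label{kubo}

It remains to check that the filter does not alter transport. In a neutral conformal fluid the only first order
coefficient is the shear viscosity. Take $\tau_0=0$ and $\beta=b\,\partial_t+aV$, where $V$ is a normalized transverse
harmonic of definite helicity and order $2\le\ell\le L$. Its shear tensor $\sigma_{ij}=\nabla_{(i}V_{j)}$ satisfies
$\nabla^j\sigma_{ij}=-\frac12(\kappa-3)V_i$, hence $\int\di\Sigma\,\sigma_{ij}\sigma^{ij}=\frac12(\kappa-3)$.

Let $\wX$ be the filtered mode of $\wJ_V$, so that $\wK=b\wH-a\wX$ and
$\di\wX/\di t=\int\di\Sigma\,\sigma_{ij}\wTh^{ij}$. With $P_n=\e^{-bE_n}/Z_0$, the relaxation function \cite{km} is
$$
 G(t)=\sum_{m,n}|X_{mn}|^2\,\frac{P_n-P_m}{b(E_m-E_n)}\,\cos(E_m-E_n)t ,
$$
where the quotient means $P_n$ if $E_m=E_n$. Appendix~D gives $\langle\wX(\tau)\rangle=aG(\tau)+O(a^2)$, with a remainder
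uniform in $\tau$ at fixed $b$. By $SO(4)$ invariance, no other constraint is affected at first order. The solution of
the constraints is therefore
$$
 \beta(\tau)=b\,\partial_t+a(\tau)V+O(a^2),\qquad a(\tau)=a\,\frac{G(\tau)}{G(0)},
$$
and the flow velocity is $u^i=a(\tau)V^i/b$. Since $G'(0)=0$, the local equilibrium shear stress vanishes at this order, and
\be\label{stress}
 \int\di\Sigma\;\sigma_{ij}\big(\Theta^{ij}-\Theta^{ij}_{\rm LE}\big)=aG'(\tau)+O(a^2).
\ee

We express $G$ through the spectral function of the {\em unfiltered} stress
$\widehat\Pi=\int\di\Sigma\,\sigma_{ij}\wT^{ij}=\di\wJ_V/\di t$ in the Gibbs state:
$$
 \varrho(\omega)=\frac1{\kappa-3}\int\di t\;\e^{i\omega t}\,\big\langle[\widehat\Pi(t),\widehat\Pi(0)]\big\rangle_b .
$$
It is normalized as the usual spectral function of $\wT^{xy}$, and $\varrho(\omega)\di\omega/\omega$ is a positive even measure.
With $\varphi_\ell=\varphi(\omega/(\ell+1))$, the relation $|\omega X_{mn}|=|\varphi_\ell\,\Pi_{mn}|$ gives
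\be\label{gdiff}
 G(0)-G(\tau)=\frac{\kappa-3}b\int\frac{\di\omega}{\pi}\,\frac{\varrho(\omega)}{2\omega}\,
 \varphi_\ell^2\,\frac{1-\cos\omega\tau}{\omega^2}.
\ee
As long as $G(\tau)\ne0$, eq.~(\ref{stress}) is the projection on $\sigma_{ij}$ of the Navier--Stokes law
$\Theta^{ij}-\Theta^{ij}_{\rm LE}=-2\eta\nabla^{(i}u^{j)}$, with the coefficient
\be\label{eta}
 \eta(\tau)=\frac{G(0)}{G(\tau)}\int\frac{\di\omega}\pi\,\frac{\varrho(\omega)}{2\omega}\,
 \varphi_\ell^2\,\frac{\sin\omega\tau}\omega .
\ee
The entropy production (\ref{rate}) becomes
\be\label{ns}
 \frac{\di S}{\di\tau}=2b\,\eta(\tau)\int\di\Sigma\;\nabla_{(i}u_{j)}\nabla^{(i}u^{j)}+O(a^3).
\ee
Equations (\ref{eta}) and (\ref{ns}) involve no gradient expansion, no damping factor and no factorization of correlations
in the remote past.

To take the hydrodynamic limit $b\to0$ at fixed $\ell$ and $\tau$, we must assume that the theory has a finite viscosity;
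free theories do not. Precisely, we assume that $b^3\varrho(\omega)/2\omega$ converges to a constant $\eta_0$, weakly as a
measure on $|\omega|<\ell+1$, and that $b^4G(0)\to\infty$. The first condition is the existence of the Kubo limit. The second
is weaker than the usual identification of $bG(0)$ with the enthalpy density, which scales as $b^{-4}$. Then (\ref{gdiff}) is
$O(b^{-4})$, so $G(\tau)/G(0)\to1$ and
$$
 \lim_{b\to0}b^3\eta(\tau)=\eta_0\int\frac{\di\omega}\pi\;\varphi_\ell^2\,\frac{\sin\omega\tau}\omega .
$$
The last integral tends to 1 faster than any power of $1/[(\ell+1)\tau]$, because $\varphi$ is smooth and $\varphi(0)=1$.
Thus, after a transient of the order of the wavelength, the viscosity is $\eta_0/b^3$, the low-frequency limit of
$\varrho(\omega)/2\omega$. This is the Kubo formula, and it does not depend on $\varphi$.

\section{Outlook}

In a four-dimensional CFT, the energy and momentum densities at a sharp time carry no thermodynamic information beyond the
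total charges. Their spacelike parts do, and with them the stationary formulation of Zubarev's method becomes a set of exact
statements about interacting theories.

Several questions remain open. We have used conformal symmetry and have left out charged currents, for which we know of no
analogue of (\ref{anec}). Since Theorem~\ref{collapse} comes from short distances, we expect it to extend to QCD, but we have
not proved this. Theorem~\ref{exist} covers a finite neighbourhood of equilibrium rather than all timelike fields, and the
constraints at later times have been solved only at finite resolution. Finally, we have not proved that the viscosity is finite
or that the fluid obeys nonlinear hydrodynamic equations. Those are dynamical problems, for which eq.~(\ref{nedo}) supplies a
well defined initial state.

\section*{APPENDIX A - Action of the modes on the vacuum}

The Euclidean two-point function is \cite{op}
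$$
 \langle T_{\mu\nu}(y)T_{\rho\sigma}(0)\rangle=\frac{C_T}{y^8}\left[\frac12(I_{\mu\rho}I_{\nu\sigma}+I_{\mu\sigma}I_{\nu\rho})
 -\frac14\delta_{\mu\nu}\delta_{\rho\sigma}\right],\qquad I_{\mu\nu}=\delta_{\mu\nu}-\frac{2y_\mu y_\nu}{y^2}.
$$
Place the operators at $\e^sx$ and $x'$, with $x,x'\in S^3$ and $s>0$. Put $c=x\cdot x'$, $h=\cosh s$, $\varsigma=\sinh s$ and
$D=h-c$. For vectors $V,V'$ tangent at $x,x'$,
$$
 xIx'=h-\frac{\varsigma^2}D,\qquad VIV'=V\cdot V'+\frac{(V\cdot x')(V'\cdot x)}D,\qquad
 (xIV')(VIx')=-\frac{\varsigma^2}{D^2}(V\cdot x')(V'\cdot x).
$$
On the cylinder the factor $y^{-8}$ becomes $(2D)^{-4}$, and each radial index acquires a factor $i$. The Laplacian of $S^3$ acts as
$$
 \nabla^2D^{-k}=-k(k+1)\varsigma^2D^{-k-2}+k(2k-1)hD^{-k-1}-k(k-2)D^{-k}.
$$
Applying this formula twice, we find
\be\label{ee}
 \langle0|\we(x)\,\e^{-s\wH}\,\we(x')|0\rangle
 =\frac{C_T}{16}\left[\frac{\varsigma^4}{D^6}-\frac{2h\varsigma^2}{D^5}+\frac{h^2-\frac14}{D^4}\right]
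 =\frac{C_T}{480}\,\nabla^2(\nabla^2+3)\,(2D)^{-2}.
\ee
The kernel for the momentum density, contracted with $V$ and $V'$, is
$$
 -\frac{C_T}{32}\left[\Big(\frac h{D^4}-\frac{\varsigma^2}{D^5}\Big)V\cdot V'
 +\Big(\frac h{D^5}-\frac{2\varsigma^2}{D^6}\Big)(V\cdot x')(V'\cdot x)\right].
$$
For transverse fields, the double gradient $F'(c)\,V\cdot V'+F''(c)(V\cdot x')(V'\cdot x)$ integrates to zero for any $F$.
Using it to remove the second term leaves
\be\label{pp}
 -\frac{C_T}{32}\left[\frac{3h}{4D^4}-\frac{3\varsigma^2}{5D^5}\right]V\cdot V'
 =-\frac{C_T}{80}\,\big[(\nabla^2+3)(2D)^{-3}\big]\,V\cdot V'.
\ee
Let $U_\ell$ be the Chebyshev polynomials of the second kind. The kernel $(\ell+1)U_\ell(c)/2\pi^2$ projects onto scalar harmonics
of order $\ell$, and the Gegenbauer expansions read
$$
 (2D)^{-2}=\sum_{\ell,r}(\ell+1)U_\ell(c)\,\e^{-(\ell+2+2r)s},\qquad
 (2D)^{-3}=\frac12\sum_{\ell,r}(r+1)(r+\ell+2)(\ell+1)U_\ell(c)\,\e^{-(\ell+3+2r)s}.
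$$
The Cartesian components of a transverse harmonic are scalar harmonics of the same order. Inserting these expansions in (\ref{ee})
and (\ref{pp}) therefore gives the energies and weights in (\ref{vacs}) and (\ref{vacv}). Orthonormality follows from Schur's lemma.

\section*{APPENDIX B - Light-ray integrals of the modes}

Since $w_j\circ\Phi_\lambda=\e^{ij\lambda}w_j$ and the flow preserves the measure,
$$
 \int\di\Sigma\;\overline{w_j\wE}\,(t)=\int_{-\pi/2}^{\pi/2}\di\lambda\,\cos^4\!\lambda\;\e^{-ij\lambda}
 \int\di\Sigma\;\overline{w_j\wT_{kk}}\,(t+\lambda).
$$
On a matrix element of frequency $\omega$, the $\lambda$ integral gives $g(\omega-j)$. The remaining integral involves the moments of
$w_j$ up to second order in $\hat v$. They obey the free streaming equations
\be\label{stream}
 \nabla_i\,\overline{\hat v^iw_j}=ij\,\overline{w_j},\qquad
 \nabla_k\,\overline{\hat v^i\hat v^kw_j}=ij\,\overline{\hat v^iw_j}.
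\ee
An irreducible representation of $SO(4)$ occurs at most once among scalars, once among vectors and once among traceless symmetric
tensors. Hence each moment is a multiple of the corresponding derivative of the harmonic.

For $w=Y$, the spherical mean is $\overline{w\circ\Phi_\lambda}=U_\ell(\cos\lambda)Y/(\ell+1)$, with
$U_\ell(\cos\lambda)=\sum_j\e^{ij\lambda}$. Let $Y^{ik}$ be the traceless part of $\nabla^i\nabla^kY$, which satisfies
$\nabla_kY^{ik}=-\frac23(\kappa-3)\nabla^iY$. Equations (\ref{stream}) give
\be\label{moms}
 \overline{w_j}=\frac Y{\ell+1},\qquad \overline{\hat v^iw_j}=-\frac{ij\,\nabla^iY}{\kappa(\ell+1)},\qquad
 \overline{\hat v^i\hat v^kw_j}=\frac1{\ell+1}\left[\frac{h^{ik}Y}3+\frac{\kappa-3j^2}{2\kappa(\kappa-3)}Y^{ik}\right].
\ee
At frequency $\omega$, conservation and tracelessness give $\int\nabla Y\cdot\widehat p=i\omega\,\we_Y$ and
$\int Y_{ik}\wT^{ik}=(\kappa/3-\omega^2)\we_Y$. Contracting (\ref{moms}) with $\wT_{kk}$ yields (\ref{qs}).

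For $w=V\cdot\hat v$, put $y=x\cos\lambda+\hat v\sin\lambda$. Since $y\cdot V(y)=0$, we have
$w\circ\Phi_\lambda=-x\cdot V(y)/\sin\lambda$. At fixed $x$, the function $x\cdot V(y)$ is a scalar harmonic of order $\ell$ in $y$,
with gradient $-V(x)$ at $y=x$. The second of eqs.~(\ref{moms}) then gives
$$
 \overline{\hat v^i\,w\circ\Phi_\lambda}=\frac{U'_\ell(\cos\lambda)}{\kappa(\ell+1)}V^i
 =\sum_j\alpha_j\e^{ij\lambda}V^i,\qquad \alpha_j=\frac{(\ell+1)^2-j^2}{2\kappa(\ell+1)},
$$
with $j=1-\ell,\dots,\ell-1$ in steps of two. The zeroth moment vanishes, and (\ref{stream}) gives
$\overline{\hat v^i\hat v^kw_j}=-2ij\alpha_j\sigma^{ik}/(\kappa-3)$, where $\sigma_{ik}=\nabla_{(i}V_{k)}$. With
$\int\sigma_{ik}\wT^{ik}=i\omega\wJ_V$, this yields (\ref{qv}). For $\ell=1$, both $Y^{ik}$ and $\sigma^{ik}$ vanish.

\section*{APPENDIX C - The filtered modes are independent}

Let ${\cal M}$ be the complex linear span of the tensor fields $\langle m|\wT^{\mu\nu}|n\rangle$. It is invariant under the complexified
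conformal algebra. Projecting on order $\ell=0$, and on the transverse harmonics with $\ell=1$, we see that it contains the tensors
\be\label{seeds}
 \frac{4\xi^\mu\xi^\nu-\xi^2g^{\mu\nu}}{(\xi^2)^3},\qquad \frac{\xi^{(\mu}V^{\nu)}}{(\xi^2)^3},
\ee
for $\xi=\partial_t$ and any Killing vector $V$ of $S^3$. This is because neither $\wH$ nor the angular momenta vanish. Both expressions
are conformally covariant.

Put $z=x_1+ix_2$ and $z'=x_3\pm ix_4$, one sign for each helicity, and take $V=z\nabla z'-z'\nabla z$. The conformal Killing vectors
$\xi_\pm=\e^{\pm it}(z\,\partial_t\mp i\nabla z)$ commute with each other and with $V$, and $[\partial_t,\xi_\pm]=\pm i\xi_\pm$. They
therefore generate transformations which fix $V$ and send $\partial_t$ to $\xi=\partial_t+s_+\xi_++s_-\xi_-$. The Taylor coefficients of
(\ref{seeds}) in $s_\pm$ belong to ${\cal M}$.

With $A_\pm=1+2s_\pm\e^{\pm it}z$, the identity $(\nabla z)^2=-z^2$ gives $\xi^0=(A_++A_-)/2$ and $\xi^2=A_+A_-$. The energy density of
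the first tensor and the momentum density of the second are proportional to
$$
 A_+^{-1}A_-^{-3}+A_+^{-2}A_-^{-2}+A_+^{-3}A_-^{-1},\qquad \big(A_+^{-2}A_-^{-3}+A_+^{-3}A_-^{-2}\big)V .
$$
In each expression, all terms contribute with the same sign to the coefficient of $s_+^ks_-^{k'}$. These coefficients are thus non-zero
multiples of $\e^{i(k-k')t}z^{k+k'}$ and of $\e^{i(k-k')t}z^{k+k'}V$, which are harmonics of order $k+k'$ and $k+k'+1$. Consequently, for
$\ell\ge1$, the multiplet $\we_Y$ has a non-zero matrix element at $\omega=1$ ($\ell$ odd) or $\omega=2$ ($\ell$ even). Each multiplet
$\wJ_V$ has one at $\omega=0$ ($\ell$ odd) or $\omega=1$ ($\ell$ even). The filter equals one at all these frequencies.

The kernel of $\beta\mapsto\wK$ is closed and $SO(4)$ invariant. If it were non-zero, it would contain a whole transverse multiplet, or the
fields $(\gamma Y,\gamma'\nabla Y)$ for all $Y$ of some order and a fixed real pair $(\gamma,\gamma')\ne0$. The first case has just been
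excluded. In the second, for $\ell\ge1$, the matrix element found above is multiplied by $\gamma-i\omega\gamma'\ne0$, while for $\ell=0$
the operator is a non-zero multiple of $\wH$. So the kernel is trivial. As every $\wK$ has zero vacuum mean, the filtered modes are also
independent modulo the identity.

\section*{APPENDIX D - Analyticity of the partition function}

Let $\wK(\lambda)=\sum_A\lambda_A\wX_A$ be a finite sum of forms bounded by multiples of $\wH$. Consider a convex complex neighbourhood of a
real point $\lambda^0$ on which $\wK({\rm Re}\,\lambda)\ge c\wH$, with $c>0$. Let $Z_N(\lambda)$ be the partition function of the compression of
$\wK(\lambda)$ to the first $N$ eigenvectors of $\wK(\lambda^0)$. It is an entire function.

The real parts of the eigenvalues of a matrix are majorized by the eigenvalues of its Hermitian part \cite{bhatia}. Together with the min-max
principle, this gives
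$$
 |Z_N(\lambda)|\le Z_N({\rm Re}\,\lambda)\le Z_0(c).
$$
For real $\lambda$, $Z_N(\lambda)$ increases to $Z(\lambda)=\tr\,\e^{-\wK(\lambda)}$, because the eigenvectors span a form core. By Vitali's
theorem, $Z$ is holomorphic and bounded by $Z_0(c)$, and all derivatives of $Z_N$ converge to those of $Z$. The matrix formulae at $\lambda^0$
therefore pass to the limit:
$$
 \frac{\partial\log Z}{\partial\lambda_A}=-\langle\wX_A\rangle,\qquad
 \frac{\partial^2\log Z}{\partial\lambda_A\partial\lambda_B}=\sum_{m,n}(\delta X_A)_{mn}(\delta X_B)_{nm}\frac{P_n-P_m}{k_m-k_n}.
$$
Here $k_n$ are the eigenvalues of $\wK(\lambda^0)$, $P_n=\e^{-k_n}/Z$, and $\delta\wX=\wX-\langle\wX\rangle$. The quotient is strictly positive
and equals $P_n$ when $k_m=k_n$.

Cauchy's estimates bound the higher derivatives in terms of $Z_0(c)$, $Z(\lambda^0)$ and the size of the neighbourhood. We may include among the
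$\wX_A$ a filtered mode at any time $\tau$, or its time derivative, with a neighbourhood independent of $\tau$. This gives the uniform remainders
used in Sections~\ref{entropy} and~\ref{kubo}.

\begin{thebibliography}{99}

\bibitem{hosoya} A.~Hosoya, M.~Sakagami and M.~Takao, Ann. Phys. {\bf 154}, 229 (1984).

\bibitem{zubarel} D.~N.~Zubarev, A.~V.~Prozorkevich and S.~A.~Smolyanskii, Theor. Math. Phys. {\bf 40}, 821 (1979).

\bibitem{weert} Ch.~G.~van Weert, Ann. Phys. {\bf 140}, 133 (1982).

\bibitem{bbg} F.~Becattini, M.~Buzzegoli and E.~Grossi, Particles {\bf 2}, 197 (2019), arXiv:1902.01089.

\bibitem{hayata} T.~Hayata, Y.~Hidaka, T.~Noumi and M.~Hongo, Phys. Rev. D {\bf 92}, 065008 (2015), arXiv:1503.04535.

\bibitem{hsr} A.~Harutyunyan, A.~Sedrakian and D.~H.~Rischke, Ann. Phys. {\bf 438}, 168755 (2022).

\bibitem{becrind} F.~Becattini and D.~Rindori, Phys. Rev. D {\bf 99}, 125011 (2019).

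\bibitem{takeda} D.~Takeda, arXiv:2403.07275.

\bibitem{glm} K.~Gaw\c{e}dzki, E.~Langmann and P.~Moosavi, J. Stat. Phys. {\bf 172}, 353 (2018).

\bibitem{helfer} A.~D.~Helfer, Class. Quantum Grav. {\bf 13}, L129 (1996).

\bibitem{fhr} L.~H.~Ford, A.~D.~Helfer and T.~A.~Roman, Phys. Rev. D {\bf 66}, 124012 (2002), arXiv:gr-qc/0208045.

\bibitem{rindori} D.~Rindori, L.~Tinti, F.~Becattini and D.~H.~Rischke, arXiv:2102.09016.

\bibitem{olbermann} H.~Olbermann, arXiv:0704.2986.

\bibitem{kusku} M.~K\"usk\"u, arXiv:0901.1440.

\bibitem{flpw} T.~Faulkner, R.~G.~Leigh, O.~Parrikar and H.~Wang, JHEP {\bf 09}, 038 (2016), arXiv:1605.08072.

\bibitem{hkt} T.~Hartman, S.~Kundu and A.~Tajdini, JHEP {\bf 07}, 066 (2017), arXiv:1610.05308.

\bibitem{rosso} F.~Rosso, arXiv:1912.08897, eq.~(1.2).

\bibitem{iim} N.~Iizuka, A.~Ishibashi and K.~Maeda, arXiv:1911.02654.

\bibitem{hm} D.~M.~Hofman and J.~Maldacena, JHEP {\bf 05}, 012 (2008).

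\bibitem{losu} M.~Lassas, L.~Oksanen, P.~Stefanov and G.~Uhlmann, Commun. Math. Phys. {\bf 377}, 1349 (2020).

\bibitem{dhhl} L.~V.~Delacr\'etaz, T.~Hartman, S.~A.~Hartnoll and A.~Lewkowycz, arXiv:1805.04194.

\bibitem{jaynes} E.~T.~Jaynes, Am. J. Phys. {\bf 33}, 391 (1965).

\bibitem{km} L.~P.~Kadanoff and P.~C.~Martin, Ann. Phys. {\bf 24}, 419 (1963).

\bibitem{op} H.~Osborn and A.~Petkou, Ann. Phys. {\bf 231}, 311 (1994).

\bibitem{bhatia} R.~Bhatia, {\it Matrix Analysis} (Springer, New York, 1997), Section III.5.

\end{thebibliography}

\end{document}
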